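# A short proof that the Calderón problem with finitely many unknowns is a convex semidefinite program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrach proved that a piecewise constant conductivity on a known partition is the unique minimizer of a fixed linear cost under a convex semidefinite constraint. His result includes a noise estimate and holds with finitely many measurements. We give a short, self-contained proof. The unit directions in which the Neumann-to-Dirichlet map decreases form a compact set of lexicographically positive vectors, and the point of its convex hull nearest to the origin is a valid cost vector. One nested sequence of compact sets then gives both the number of measurements and the stability constant.

## 1. The theorem

We use the setting of [1]. Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\Sigma\subseteq\partial\Omega$ be relatively open. Let $P_1,\dots,P_n\subseteq\Omega$ be nonempty, pairwise disjoint Lipschitz domains whose closures cover $\overline\Omega$. Put
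$$Q_j=\bigcup_{i>j}\overline{P_i}.$$
Assume that, for $j=1,\dots,n$, the set $\overline\Omega\setminus Q_j$ is connected and contains a nonempty relatively open subset of $\Sigma$.

We identify $h\in\mathbb R^n$ with the function equal to $h_i$ on $P_i$, and write $|h|$ for its Euclidean norm. Let $\mathbb R^n_+=(0,\infty)^n$. Fix $0<a<b$ and put $R=[a,b]^n$.

Let $L^2_\diamond$ be the space of real $L^2(\Sigma)$ functions with mean zero. For $\sigma\in\mathbb R^n_+$ and $g\in L^2_\diamond$, let $u^g_\sigma\in H^1(\Omega)$ be the solution, with mean zero on $\Sigma$, of
$$\int_\Omega\sigma\nabla u_\sigma^g\cdot\nabla v=\int_\Sigma gv\qquad\text{for all }v\in H^1(\Omega).\tag{1}$$
The Neumann-to-Dirichlet map $\Lambda(\sigma)g=u^g_\sigma|_\Sigma$ is bounded and self-adjoint on $L^2_\diamond$. Fix $g_1,g_2,\dots$ with dense span in $L^2_\diamond$, and set
$$F_m(\sigma)=\big(\langle g_k,\Lambda(\sigma)g_l\rangle\big)_{k,l=1}^m,\qquad F_\infty=\Lambda.$$
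Operators and matrices carry the operator norm, and $Y\preceq Z$ means that $Z-Y$ is positive semidefinite. For $F=F_m$ and a cost vector $c$, consider the program
$$\mathrm P(Y):\qquad\text{minimize } c\cdot\sigma\quad\text{subject to}\quad\sigma\in R,\quad F(\sigma)\preceq Y.$$

**Theorem.** *There exist $c\in\mathbb R^n_+$, $M\in\mathbb N$ and $C>0$ such that the following hold for every $F=F_m$ with $M\le m\le\infty$ and every $\hat\sigma\in R$.*

**(a)** *For self-adjoint $Y$, the feasible set of $\mathrm P(Y)$ is compact and convex. The unique minimizer of $\mathrm P(F(\hat\sigma))$ is $\hat\sigma$.*

**(b)** *If $Y^\delta$ is self-adjoint and $\|Y^\delta-F(\hat\sigma)\|\le\delta$, then $\mathrm P(Y^\delta+\delta I)$ has a minimizer, and every minimizer $\sigma^\delta$ satisfies*
$$|\sigma^\delta-\hat\sigma|\le 2C\delta.$$

**(c)** *For all $\sigma,\tau\in R$ and $h\in\mathbb R^n$,*
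$$|\tau-\sigma|\le C\|F(\tau)-F(\sigma)\|,\qquad |h|\le C\|F'(\sigma)h\|.$$
*In particular, $F|_R$ and $F'(\sigma)$ are injective.*

*Moreover, $\Lambda$ is injective on $\mathbb R^n_+$, and $\Lambda'(\sigma)$ is injective for every $\sigma\in\mathbb R^n_+$.*

The vector $c$ depends only on the geometry and on $a,b$. The constants $M$ and $C$ may also depend on the sequence $(g_k)$, which plays no role in the assertions for $m=\infty$.

This contains both main theorems of [1], Theorems 3.1 and 3.3, together with their Lipschitz stability estimates. There the noise bound is written
$$\max_j c_j|\sigma^\delta_j-\hat\sigma_j|\le 2(n-1)\delta/\lambda.$$
For $n\ge2$ this follows from (b) with $\lambda=(n-1)/(C|c|)$. The restriction $n\geq 2$ is implicit in that formula, since for $n=1$ it would assert zero error from noisy data. The form above holds for all $n\ge1$.

## 2. Previous work and what is new

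The theorem is due to Harrach [1], and his proof is the only one I know. It extends his result for a Robin problem [2], where the cost vector $(1,\dots,1)$ works. Later work includes numerical estimation of $c$ in the radial case [3], a pixel-by-pixel reconstruction from finite data up to a prescribed error [4], and a globalized solver for the discretized problem that updates the cost iteratively [5].

What is new here is the proof, and chiefly the choice of $c$ by separation in Step 1 below. It replaces the technical core of [1] as follows.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Find $c$ | A uniform perturbation lemma, applied $n$ times in a backward induction that builds a scaling matrix (Lemmas 4.3, 4.4) | One nearest point |
| Pass from $n$ test directions to all directions | A weighted min–max estimate (Lemma 4.5) | Not needed |
| Find the stability constant and the number of measurements | Several compactness arguments, with finite and infinite data treated separately (Corollary 4.6, Lemmas 4.7, 4.9) | One nested sequence of compact sets |

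Both proofs start from the same two facts about the PDE, Lemmas 1 and 2 below. In [1] these are obtained from the literature. We prove them in Section 4, so only textbook results are assumed. The part to compare with the argument of [1] is therefore Section 3.

The following ideas are borrowed.

- Lemma 1 is the standard monotonicity inequality; see [6] and [7, Lemma 2.1].
- Lemma 2 restates the localized potentials property [8, 9], [1, Lemma 4.1(d)] in lexicographic terms. We derive it from Runge approximation, as in [10], using the classical duality with unique continuation [11].
- Compactness over pairs of a conductivity and a unit direction was used for Lipschitz stability in [12].
- The final deduction in Step 3 follows [1, 2].

## 3. Proof of the theorem

Call $h\in\mathbb R^n$ *lexicographically positive* if $h\neq0$ and its first nonzero entry is positive. These vectors are closed under addition and under multiplication by positive scalars. They therefore form a convex set that does not contain $0$.

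**Lemma 1.** *The map $\Lambda$ is continuously differentiable on $\mathbb R^n_+$, and*
$$\langle g,(\Lambda'(\sigma)h)g\rangle=-\int_\Omega h\,|\nabla u^g_\sigma|^2.\tag{2}$$
*Every $F=F_m$, $1\le m\le\infty$, satisfies*
$$F'(\sigma)(\tau-\sigma)\preceq F(\tau)-F(\sigma)\qquad(\sigma,\tau\in\mathbb R^n_+).\tag{3}$$

**Lemma 2.** *If $\sigma\in\mathbb R^n_+$, $h\ne0$ and $\Lambda'(\sigma)h\preceq0$, then $h$ is lexicographically positive.*

**Step 1: the cost vector.** Let $S$ be the unit sphere of $\mathbb R^n$, and let
$$K=\{h\in S:\ \Lambda'(\sigma)h\preceq0\text{ for some }\sigma\in R\}.$$
This set is the projection of a closed subset of $R\times S$. So $K$ is compact, and so is its convex hull. By Lemma 2, that convex hull does not contain $0$. Let $c$ be its point nearest to $0$. The nearest-point inequality $c\cdot(h-c)\ge0$ gives
$$c\cdot h\ge|c|^2>0\qquad\text{for all }h\in K.\tag{4}$$
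By (2), $K$ contains the coordinate vectors $e_1,\dots,e_n$, so $c\in\mathbb R^n_+$.

**Step 2: the constants.** For $m\in\mathbb N$, consider the compact sets
$$X_m=\Big\{(\sigma,h)\in R\times S:\ c\cdot h\le0,\ \ F_m'(\sigma)h\preceq\tfrac1mI\Big\}.$$
They decrease with $m$, because $F_m$ is the upper left block of $F_{m+1}$. A point $(\sigma,h)$ in all of them would satisfy $F_k'(\sigma)h\preceq\frac1mI$ for all $m\ge k$, and hence $F_k'(\sigma)h\preceq0$ for all $k$. By density, $\Lambda'(\sigma)h\preceq0$. Then $h\in K$ and $c\cdot h\le0$, contrary to (4). Hence $X_M=\emptyset$ for some $M$.

Put $G=1+\sum_{k\le M}\|g_k\|^2$ and $C=MG$. Fix $F=F_m$ with $M\le m\le\infty$. We claim that, for $\sigma\in R$, $h\in\mathbb R^n$ and $t\ge0$,
$$c\cdot h\le0\ \text{ and }\ F'(\sigma)h\preceq tI\quad\Longrightarrow\quad|h|\le Ct.\tag{5}$$
Indeed, the hypothesis gives $F_M'(\sigma)h\preceq GtI$. For finite $m$, take the upper left block. For $m=\infty$, use $\|\sum_{k\le M}x_kg_k\|^2\le G|x|^2$. So $|h|>MGt$ would put $(\sigma,h/|h|)$ in the empty set $X_M$.

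**Step 3: conclusion.** By (3) and (5), for $\sigma,\tau\in R$ and $t\ge0$,
$$c\cdot\tau\le c\cdot\sigma\ \text{ and }\ F(\tau)\preceq F(\sigma)+tI\quad\Longrightarrow\quad|\tau-\sigma|\le Ct.\tag{6}$$

By (3), each function $\sigma\mapsto\langle x,F(\sigma)x\rangle$ lies above its tangent planes, so it is convex. It is also continuous. Hence the feasible sets are compact and convex.

Let $\delta\ge0$ and $\|Y^\delta-F(\hat\sigma)\|\le\delta$. Then
$$F(\hat\sigma)\preceq Y^\delta+\delta I\preceq F(\hat\sigma)+2\delta I.$$
The first inequality makes $\hat\sigma$ feasible for $\mathrm P(Y^\delta+\delta I)$. So a minimizer exists, and every minimizer satisfies $c\cdot\sigma^\delta\le c\cdot\hat\sigma$. The second inequality and (6) now give $|\sigma^\delta-\hat\sigma|\le2C\delta$. This proves (b), and the case $\delta=0$ completes (a).

For (c), we may exchange $\sigma$ and $\tau$, and replace $h$ by $-h$, so that $c\cdot\tau\le c\cdot\sigma$ and $c\cdot h\le0$. Apply (6) with $t=\|F(\tau)-F(\sigma)\|$ and (5) with $t=\|F'(\sigma)h\|$. The last assertion of the theorem follows because any two points of $\mathbb R^n_+$ lie in some box $[a,b]^n$. ∎

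## 4. Proofs of the two lemmas

### Proof of Lemma 1

Write $u_\sigma=u^g_\sigma$. By (1),
$$\int_\Omega\tau\nabla u_\tau\cdot\nabla u_\sigma=\langle g,\Lambda(\sigma)g\rangle=\int_\Omega\sigma|\nabla u_\sigma|^2.$$
Expanding the last square in the next formula therefore shows that
$$\langle g,(\Lambda(\tau)-\Lambda(\sigma))g\rangle=-\int_\Omega(\tau-\sigma)|\nabla u_\sigma|^2+\int_\Omega\tau|\nabla(u_\tau-u_\sigma)|^2.\tag{7}$$
Subtracting the equations (1) for $\tau$ and $\sigma$, with $v=u_\tau-u_\sigma$, gives
$$\|\nabla(u_\tau-u_\sigma)\|_{L^2}\le\frac{|\tau-\sigma|}{\min_i\tau_i}\,\|\nabla u_\sigma\|_{L^2}=O(|\tau-\sigma|\,\|g\|)\qquad(\tau\to\sigma).$$
So the last term of (7) is $O(|\tau-\sigma|^2\|g\|^2)$, and the right side of (2) is continuous in $\sigma$, uniformly for $\|g\|\le1$ and $|h|\le1$.

The norm of a self-adjoint operator $T$ is $\sup_{\|g\|=1}|\langle g,Tg\rangle|$. Hence $\Lambda$ is continuously differentiable, with derivative (2). The last term of (7) is also nonnegative. This gives (3) for $\Lambda$, and for $F_m$ by taking $g$ in the span of $g_1,\dots,g_m$. ∎

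### Unique continuation

Lemma 2 needs unique continuation for piecewise constant coefficients. We include a proof that covers arbitrary Lipschitz partitions.

**Lemma 3.** *Let $\sigma\in\mathbb R^n_+$. Let $U\subset\mathbb R^d$ be open, connected and not contained in $\overline\Omega$, with each $U\cap P_i$ connected or empty. Suppose that $w\in H^1(U)$ vanishes outside $\Omega$ and that*
$$\int_{U\cap\Omega}\sigma\nabla w\cdot\nabla v=0\qquad\text{for all }v\in C_c^\infty(U).$$
*Then $w=0$.*

*Proof.* The function $w$ is harmonic, hence analytic, in each $U\cap P_i$. Let $J$ be the set of $i$ for which $w\not\equiv0$ on $U\cap P_i$, and let $A=\bigcup_{i\in J}\overline{P_i}$. Lipschitz boundaries are null sets, so $w=0$ almost everywhere on $U\setminus A$.

Suppose $J\ne\emptyset$. Then $U$ meets both $A$ and its complement, so $U\cap\partial A\neq\emptyset$. This set is covered by the closed sets $\partial P_i$, $i\in J$. Take a minimal subcover. By minimality, some $x\in U\cap\partial A$ lies in exactly one of its members, say $\partial P_k$. Since $P_k$ is Lipschitz, there is a small open cylinder $W\subset U$ about $x$ that misses the other members and has $W\setminus\overline{P_k}$ connected.

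The connected set $W\setminus\overline{P_k}$ does not meet $\partial A$. It contains points outside $A$, because $x\in\partial A$. So it is disjoint from $A$, and $w$ vanishes on it. The equation in $W$ thus reduces to
$$\sigma_k\int_W\nabla w\cdot\nabla v=0\qquad\text{for all }v\in C_c^\infty(W).$$
So $w$ is harmonic in all of $W$ and vanishes on a nonempty open subset. By analyticity it vanishes on $W$, and then on $U\cap P_k$. This contradicts $k\in J$. ∎

### Proof of Lemma 2

Suppose that the first nonzero entry of $h$ is $h_j<0$. By (2), it suffices to find $g$ with $\int_\Omega h|\nabla u^g_\sigma|^2<0$.

Choose a closed ball $B\subset P_j$ and a function $\varphi\in C_c^\infty(P_j)$ with $\varphi(x)=x_1$ on $B$. Put $D=B\cup Q_j$. Since $h\le0$ on $\Omega\setminus D$,
$$\int_\Omega h|\nabla u^g_\sigma|^2\le\int_Dh|\nabla u^g_\sigma|^2,\qquad\text{while}\qquad\int_Dh|\nabla\varphi|^2=h_j\operatorname{vol}(B)<0.$$
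It is therefore enough to show that $\nabla\varphi|_D$ lies in the closure of the subspace $\{\nabla u^g_\sigma|_D:g\in L^2_\diamond\}$ of $L^2(D)^d$. Let $f\in L^2(D)^d$ be orthogonal to this subspace. We must show that $\int_Df\cdot\nabla\varphi=0$.

By the Lax–Milgram theorem, there is $w\in H^1(\Omega)$, with mean zero on $\Sigma$, such that
$$\int_\Omega\sigma\nabla w\cdot\nabla v=\int_Df\cdot\nabla v\qquad\text{for all }v\in H^1(\Omega).\tag{8}$$
Taking $v=u^g_\sigma$ and using (1) gives $\int_\Sigma gw=0$ for all $g\in L^2_\diamond$. So $w|_\Sigma=0$.

Choose an open ball $B_0$ centered on $\Sigma\setminus Q_j$, with $B_0\cap D=\emptyset$ and $B_0\cap\partial\Omega\subset\Sigma$. Let $U=(\Omega\setminus D)\cup B_0$, and extend $w$ by zero outside $\Omega$. We check the hypotheses of Lemma 3.

- The extension belongs to $H^1(U)$ because $w|_\Sigma=0$. It satisfies the required equation by (8).
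- The set $U$ is not contained in $\overline\Omega$. Each $U\cap P_i$ is $P_i$, $P_j\setminus B$ or empty, so it is connected or empty.
- Every point of $\overline\Omega$ has arbitrarily small neighborhoods whose intersection with $\Omega$ is connected. So a separation of $\Omega\setminus Q_j$ would extend, by taking closures, to one of $\overline\Omega\setminus Q_j$. Hence $\Omega\setminus Q_j$ is connected. It stays connected when we remove the interior ball $B$, since $d\ge2$, and when we add $B_0$. So $U$ is connected.

Thus $w=0$ on $U$, and in particular $w|_{P_j}$ is supported in $B$. Taking $v=\varphi$ in (8) gives
$$\int_Df\cdot\nabla\varphi=\sigma_j\int_{P_j}\nabla w\cdot\nabla\varphi=\sigma_j\int_{P_j}\partial_1w=0,$$
because $w|_{P_j}$ has compact support. ∎

## 5. Which cost vectors work

The set $K$ characterizes all cost vectors for which the key estimate (6) holds.

**Proposition.** *A vector $c\in\mathbb R^n$ satisfies (6), for $F=\Lambda$ and some $C>0$, if and only if $c\cdot h>0$ for all $h\in K$. The theorem holds with any such $c$.*

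*Proof.* Positivity of $c\cdot h$ on $K$ is the only property of $c$ used after (4). This gives sufficiency and the last statement.

Conversely, assume (6), and let $h\in S$ satisfy $c\cdot h\le0$. Let $p(\sigma)$ be the least $t\ge0$ with $\Lambda'(\sigma)h\preceq tI$. For $\sigma$ in the interior of $R$ and $s\downarrow0$,
$$\Lambda(\sigma+sh)\preceq\Lambda(\sigma)+(s\,p(\sigma)+o(s))I.$$
So (6) gives $p(\sigma)\ge1/C$. By continuity this holds on all of $R$, and hence $h\notin K$. ∎

Like the proof in [1], this is an existence proof. It gives no explicit bounds for $M$ or $C$.
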